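\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\bC}{\mathbf C}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sing}{\operatorname{Sing}_\theta}

\begin{document}

\title[Stable capillary minimal hypersurfaces]{A short proof of the regularity theorem for stable capillary minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
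We give a short proof of Wang and Zhang's regularity and compactness theorem for stable capillary minimal hypersurfaces in a half-space, for all dimensions and contact angles, with slightly wider angle ranges. The first ingredient is a smooth, sign-changing function of the unit normal which is a strict subsolution of the Jacobi operator and satisfies the linearized contact angle condition. One De Giorgi iteration with this function replaces two boundary sheeting theorems, a minimum distance theorem and the interior theory. The second ingredient is one integral inequality on the link of a stable cone, which gives all the required flatness results without computer assistance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and $\theta\in(0,\pi)$. Write $\HH=\{x\in\R^{n+1}:x_1>0\}$, and call $\p\HH$ the \emph{wall}. The energy of a drop in $\HH$ is the area of its free surface minus $\cos\theta$ times the area that it wets. In equilibrium the free surface is a \emph{capillary minimal hypersurface}: a two-sided minimal hypersurface $M$ immersed in $\overline\HH$, with $\p M\subset\p\HH$, whose unit normal satisfies $\langle\nu,e_1\rangle=\cos\theta$ along $\p M$. It is \emph{stable} if
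\begin{equation}\label{stab}
\int_M|A|^2\varphi^2\le\int_M|\na\varphi|^2+\cot\theta\int_{\p M}A(\eta,\eta)\varphi^2
\qquad\text{for all }\varphi\in C^1_c(M).
\end{equation}
Here $A(\tau,\tau')=\langle D_\tau\tau',\nu\rangle$, and $\eta$ is the outer unit conormal.

In the absence of a boundary, the compactness theory for stable embedded hypersurfaces is due to Schoen--Simon \cite{SS81}. Bellettini \cite{Bel25} reproved their sheeting theorem by De Giorgi iteration. Boundary regularity for capillary minimizers is studied in \cite{DM15,CEL25,PTV25}. For stable capillary surfaces, curvature estimates were obtained in \cite{HS23,LZZ25}, and the case $\theta=\pi/2$ is treated in Riemannian manifolds of any dimension in \cite{BLPS26}. The theorem for all $n$ and $\theta$ is due to Wang--Zhang \cite{WZ26a}. We recall their setting.

\begin{definition}
Let $V$ be an integral $n$-varifold in $\overline\HH$. A point $X\in\spt\|V\|$ is \emph{$\theta$-regular} if one of the following holds near $X$.
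\begin{enumerate}
\item[(i)] The support is an embedded $C^2$ hypersurface without boundary.
\item[(ii)] $X\in\p\HH$, and the support is a finite union of embedded $C^2$ hypersurfaces with boundary in $\p\HH$, each having a unit normal with $\langle\nu,e_1\rangle=\cos\theta$ along its boundary. Two distinct ones meet only at common boundary points. There their boundaries are tangent, and the normals induced in $\p\HH$ are opposite.
\end{enumerate}
The other points of $\spt\|V\|$ form the set $\Sing V$.
\end{definition}

\begin{definition}
The class $\mathscr V(\theta,\Lambda)$ consists of the varifolds $|M|+|\cos\theta|W$ in $\overline\HH\cap B_2$ that have mass at most $\Lambda$ and are stationary for vector fields tangent to the wall, where:
\begin{enumerate}
\item[(i)] $M$ is a stable capillary minimal hypersurface, $|M|$ is its multiplicity one varifold, $\cH^{n-2}(\Sing|M|)=0$, and $M$ is properly immersed away from $\Sing|M|$;
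\item[(ii)] $W$ is an integral $n$-varifold supported in the wall.
\end{enumerate}
Its closure in the varifold topology is $\overline{\mathscr V}(\theta,\Lambda)$.
\end{definition}

Put
\[
\kappa=\frac{|\cos\theta|}{\sin^2\theta},\qquad
d_\theta=\begin{cases}7&\text{if }\kappa\le\frac1{11},\\ 6&\text{if }\frac1{11}<\kappa\le\frac13,\\ 5&\text{if }\kappa>\frac13.\end{cases}
\]

\begin{theorem}\label{main}
Every $\overline V\in\overline{\mathscr V}(\theta,\Lambda)$ has the form $V+|\cos\theta|W$, where $V$ and $W$ are integral and $W$ is supported in the wall. The sum is stationary for vector fields tangent to the wall. For a suitable unit normal, $\spt\|V\|\setminus\Sing V$ is a stable capillary minimal hypersurface with contact angle $\theta$. The set $\Sing V$ is empty if $n<d_\theta$, is discrete if $n=d_\theta$, and has Hausdorff dimension at most $n-d_\theta$ if $n>d_\theta$.
\end{theorem}

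\begin{remark}
We have $d_\theta=7$ if $|\theta-90^\circ|\le5^\circ$, and $d_\theta\ge6$ if $|\theta-90^\circ|\le17^\circ$. The corresponding thresholds in \cite{WZ26a} are $4.580^\circ$ and $16.664^\circ$, so Theorem \ref{main} contains the main theorem of that paper. The proof also gives smooth convergence away from $\Sing V$, along a subsequence.
\end{remark}

The proof in \cite{WZ26a} combines a Schoen inequality for an explicit tilt function, two boundary sheeting theorems, the interior theory, and a minimum distance theorem proved by a case analysis of slices. Its classification of cones uses numerical evaluations and a theorem of \cite{PTV25}. We replace these by two ingredients.

The first is a barrier for the Gauss map. On $\Sp^n$ define
\[
h(\nu)=1-\cos\theta\,\nu_1,\qquad
\xi(\nu)=\frac{(\nu_1-\cos\theta,\ \sin\theta\,\nu_2,\dots,\sin\theta\,\nu_{n+1})}{h(\nu)} .
\]
Then $\xi$ is a M\"obius transformation of $\Sp^n$. It fixes $\pm e_1$, preserves the great circle $\Gamma=\Sp^n\cap\operatorname{span}(e_1,e_{n+1})$, and sends $\{\nu_1=\cos\theta\}$ to the equator $\{\xi_1=0\}$. Call $Z\subset\Gamma$ \emph{symmetric} if $\xi(Z)$ is invariant under reflection in this equator. Every finite subset of $\Gamma$ lies in a finite symmetric one.

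\begin{theorem}[Barrier]\label{barrier}
Let $Z\subset\Gamma$ be finite and symmetric, and let $U\subset\Sp^n$ be a neighborhood of $Z$. There are $F\in C^\infty(\Sp^n)$ and $\gamma>0$ such that $F<0$ on $Z$, $F>0$ outside $U$, and
\[
(\Delta+|A|^2)F(\nu)\ge\gamma|A|^2
\]
on every two-sided minimal hypersurface. On the boundary of a capillary one, moreover,
\[
\p_\eta F(\nu)+\cot\theta\,A(\eta,\eta)F(\nu)=0 .
\]
\end{theorem}

Since $Z$ may contain any given finite subset of $\Gamma$, we obtain sheeting near \emph{every} union of half-hyperplanes with a common edge in the wall, without knowing their angles in advance. This is why no minimum distance theorem is needed.

The closest earlier construction is in \cite{WZ26b}. There Wang--Zhang build nonnegative tilt functions with prescribed finite zero sets, for hypersurfaces without boundary. The geometric mean of the functions $1-\langle\nu,p\rangle$ and the role of $\Delta_{\Sp^2}+2$, both used below, appear in that paper. What we add is the boundary condition, obtained by symmetrizing through $\xi$, and the additive, sign-changing form of $F$. This form makes $F$ smooth, so that no analysis near a zero set is required. The iteration follows \cite{Bel25}, and truncation by multiples of $h$ is taken from \cite{WZ26a}.

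The second ingredient is the flatness of stable cones.

\begin{theorem}\label{cones}
A $d$-dimensional stable capillary minimal cone in a half-space of $\R^{d+1}$, with smooth compact link, is flat if $2\le d<d_\theta$. The same holds for two-sided stable minimal cones without boundary if $2\le d\le6$.
\end{theorem}

The last sentence is Simons' theorem \cite{Sim68}. We use the method of convex functions of the principal curvatures, due to Jerison--Savin \cite{JS15} and adapted to capillary cones in \cite{PTV25}. For $d=4$ a smooth function takes the place of their piecewise quadratic one. The trace estimate for the boundary term, and the sign argument in Section \ref{four}, follow \cite{WZ26a}.

\medskip
\noindent\emph{Organization.} Section \ref{prelim} lists the classical facts that we use. Sections \ref{secbarrier} and \ref{secsheet} prove Theorem \ref{barrier} and the sheeting theorem. Section \ref{seccomp} deduces Theorem \ref{main}. Section \ref{seccones} proves Theorem \ref{cones} and is independent of Sections \ref{secbarrier}--\ref{seccomp}.

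\section{Preliminaries}\label{prelim}

Replacing $\nu$ by $-\nu$ replaces $\theta$ by $\pi-\theta$ and preserves \eqref{stab}. We therefore assume $\theta\le\pi/2$, and use the following notation.
\begin{itemize}
\item $c=\cos\theta\in[0,1)$, so that $1-c\le h\le2$. If $c=0$ we take $W=0$.
\item $\cL u=\Delta u+|A|^2u$ and $\cB u=\p_\eta u+\cot\theta\,A(\eta,\eta)u$.
\item Functions on $\Sp^n$ are regarded as functions on $M$ through $\nu$. We also regard $A$ as the endomorphism $-D\nu$.
\end{itemize}

\subsection{Capillary hypersurfaces}
By elliptic regularity $M$ is smooth up to its boundary. Its Gauss map is harmonic, so for $F\in C^\infty(\Sp^n)$
\begin{equation}\label{chain}
\cL F=\tr\big[(\na^2_{\Sp^n}F+F\,\mathrm{Id})A^2\big].
\end{equation}
Along $\p M$ we have $\eta=-e_1^\top/\sin\theta$. Since $\nu_1$ is constant there, $\eta$ is a principal direction and $\p_\eta\nu=-A(\eta,\eta)\eta$. Hence
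\begin{equation}\label{jacobi}
\cL\nu_j=0\quad(j\ge1),\qquad \cB\nu_j=0\quad(j\ge2),\qquad \cL h=|A|^2,\qquad \cB h=0 .
\end{equation}
For compactly supported Lipschitz $\psi\ge0$, the divergence theorem applied to $\psi e_1^\top$ gives
\begin{equation}\label{trace}
\sin\theta\int_{\p M}\psi\le\int_M|\na\psi| .
\end{equation}
The Michael--Simon inequality \cite{MS73} bounds $\|\psi\|_{L^{n/(n-1)}}$ by $C(n)(\int_M|\na\psi|+\int_{\p M}\psi)$. Thus
\begin{equation}\label{sob}
\|\psi\|_{L^{n/(n-1)}(M)}\le C(n,\theta)\int_M|\na\psi| .
\end{equation}

\subsection{Varifolds}
Let $\Omega$ be a ball centered on the wall. A pair $(M,W)$ is \emph{admissible} in $\Omega$ if the following hold.
\begin{itemize}
\item $M$ is a stable capillary minimal hypersurface, properly immersed in $(\Omega\cap\overline\HH)\setminus S$, where $S$ is relatively closed and $\cH^{n-2}(S)=0$.
\item $W$ is an integral varifold in the wall, and $|M|+cW$ is a varifold in $\Omega$ that is stationary for fields tangent to the wall.
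\item[(E)] Two distinct points of $M$ have the same image only if both lie in $\p M$.
\end{itemize}
Members of $\mathscr V(\theta,\Lambda)$ give admissible pairs, with $S=\Sing|M|$. Indeed, (E) follows from multiplicity one and $\theta$-regularity.

We call this the \emph{boundary case}. In the \emph{interior case} there is no wall, $\p M=\emptyset$ and $W=0$, and $\overline\HH$ is to be read as $\R^{n+1}$. It arises on balls contained in $\HH$. We treat the two cases together, using three standard facts.

\smallskip
\noindent\emph{Cutoffs.} The sum of $|M|+cW$ and its mirror image in the wall is stationary. We call it the \emph{double}. By monotonicity, $\cH^n(M\cap B_r(X))\le Cr^n$ locally. Since $\cH^{n-2}(S)=0$, there are locally Lipschitz functions $0\le\zeta_k\le1$ that vanish near $S$ and tend to $1$ off $S$, with $\na\zeta_k\to0$ in $L^2_{\rm loc}(\|\,|M|\,\|)$; see \cite{SS81}. Multiplying by $\zeta_k$ allows us to use bounded test functions that do not vanish near $S$. We do so without comment.

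\smallskip
\noindent\emph{Compactness.} By \eqref{trace}, local mass bounds give local bounds on $\cH^{n-1}(\p M)$. These bound the first variation of $|M|$, and then that of $W$ by stationarity. By Allard's compactness theorem \cite[\S42]{Sim83}, a sequence of admissible pairs with locally bounded mass has a subsequence with $|M_i|\to V$ and $W_i\to W$, both integral. We call $\overline V=V+cW$ a \emph{limit}, and we allow the domains to be balls exhausting $\R^{n+1}$. A limit is stationary for fields tangent to the wall.

\smallskip
\noindent\emph{Tangent cones.} The double of a limit is stationary, and its density has a positive lower bound. So tangent cones exist \cite[\S42]{Sim83}. By a diagonal argument they are again limits, in the boundary case at points of the wall and in the interior case elsewhere. A tangent cone to a cone at $X\ne0$ is translation invariant along $\R X$. Finally, Almgren's stratification theorem (see \cite{Whi97}) applies to the double: the set of points at which no tangent cone is translation invariant along a $(k+1)$-dimensional subspace has Hausdorff dimension at most $k$.

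\section{A capillary barrier on the sphere}\label{secbarrier}

\begin{proof}[Proof of Theorem \ref{barrier}]
We may assume $Z=\{p_1,\dots,p_k\}$ with $k\ge1$ and the $p_j$ distinct.

\smallskip
\noindent\emph{Step 1: a subsolution on two-spheres.} For $0<\delta<1$ put
\[
a_j=h\,\big(1+\delta-\langle\xi,\xi(p_j)\rangle\big),\qquad G=(a_1\cdots a_k)^{1/k}.
\]
By the symmetry of $Z$, we have $G=h\,T(\xi)$ with $T$ even in $\xi_1$. On $\p M$ we have $\xi_1=0$, and \eqref{jacobi} gives $\p_\eta\xi_j=0$ for $j\ge2$. Therefore $\cB G=0$.

Each $a_j$ is affine in $\nu$. Write $a_j=\alpha_j-\langle z_j,\nu\rangle$, where $z_j\in\operatorname{span}(e_1,e_{n+1})$. Then
\[
\alpha_j^2-|z_j|^2=\min a_j\cdot\max a_j\ge(1-c)^2\delta .
\]
Let $\Pi$ be any great two-sphere containing $\Gamma$. On $\Pi$ we have $\Delta_\Pi a_j=2(\alpha_j-a_j)$ and $|\na a_j|^2=|z_j|^2-(\alpha_j-a_j)^2$, so
\[
\Delta_\Pi\log a_j=\frac{\alpha_j^2-|z_j|^2}{a_j^2}-1 .
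\]
In the rest of this step $C$ is independent of $\delta$ and $\Pi$. At any point, all but at most one of the $a_j$ exceed $1/C$. So $G\ge a^{1/k}/C$, where $a=\min_ja_j$. Using $1+t\ge t^{1/(2k)}$, we get
\[
(\Delta_\Pi+2)G\ge G\,(2+\Delta_\Pi\log G)\ge\frac{a^{1/k}}C\Big(1+\frac\delta{a^2}\Big)\ge\frac{\delta^{1/(2k)}}C .
\]
Also $G\le C\delta^{1/k}$ on $Z$, $G\ge1/C$ outside $U$, and $(\Delta_\Pi+2)h=2$. Hence for a small $\delta$, now fixed, the function $G_0=G-\delta^{3/(4k)}h$ satisfies
\[
G_0<0\ \text{on }Z,\qquad G_0>0\ \text{outside }U,\qquad \cB G_0=0,\qquad(\Delta_\Pi+2)G_0\ge\gamma_0>0 .
\]

\smallskip
\noindent\emph{Step 2: the error in higher dimensions.} At a point of $M$, choose $\Pi$ to contain $\nu$, and let $E$ be the orthogonal complement of its linear span. Then $TM=T_\nu\Pi\oplus E$. Put $|A_E|^2=\sum_l|A\epsilon_l|^2$, where $(\epsilon_l)$ is an orthonormal basis of $E$.

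Let $A_0$ be the trace-free part of the $2\times2$ block of $A$ on $T_\nu\Pi$, extended by zero. Since $\tr A=0$, we have $|A-A_0|\le C|A_E|$. Moreover $A_0^2$ is $\frac12|A_0|^2$ times the projection onto $T_\nu\Pi$. As $\Pi$ is totally geodesic, \eqref{chain} and Young's inequality give
\begin{equation}\label{G0}
\cL G_0\ge\tfrac12|A_0|^2(\Delta_\Pi+2)G_0-C|A||A_E|\ge\gamma|A|^2-C_0|A_E|^2,
\end{equation}
with positive constants $\gamma,C_0$ depending only on $n$ and $G_0$.

\smallskip
\noindent\emph{Step 3: absorbing the error.} For $0<\tau\le\frac12$ let $Y=(\nu_2,\dots,\nu_n,\tau h)$ and $R=|Y|$. Then $R$ is smooth, $0<R\le2$, and $\cB R=0$. By \eqref{jacobi},
\[
R\,\cL R=\tau^2h|A|^2+|\na Y|^2-|\na R|^2\ge|A_E|^2 .
\]
For the inequality, note that $|\na Y|^2-|\na R|^2$ is the squared norm of the components of $\na Y$ orthogonal to $Y$. The vectors $\epsilon_l$ lie in $\operatorname{span}(e_2,\dots,e_n)$ and are orthogonal to $\nu$. So these components include $\na\langle\nu,\epsilon_l\rangle=-A\epsilon_l$.

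By \eqref{G0}, the function $F=G_0+2C_0R$ satisfies $\cL F\ge\gamma|A|^2$ and $\cB F=0$. It is positive outside $U$. On $Z$ we have $R=\tau h$, so $F<0$ there if $\tau$ is small.
\end{proof}

\section{The sheeting theorem}\label{secsheet}

\begin{lemma}\label{DG}
Let $Z$ and $U$ be as in Theorem \ref{barrier}. There are an open set $O\supset Z$ and $\varepsilon>0$ with the following property. If $(M,W)$ is admissible in $B_1$ and $\cH^n(M\cap\{\nu\notin O\})\le\varepsilon$, then $\nu\in U$ on $M\cap B_{1/2}$.
\end{lemma}

\begin{proof}
Choose $\ell>0$ so small that $O=\{F+\ell h<0\}$ contains $Z$. The function $v_j=F+2^{-j}\ell h$ satisfies $\cL v_j\ge\gamma|A|^2$ and $\cB v_j=0$. Put $u_j=v_j^+$, insert $u_j\varphi$ in \eqref{stab}, and integrate by parts. The boundary terms cancel, leaving
\begin{equation}\label{cacc}
\gamma\int_Mu_j|A|^2\varphi^2\le\int_Mu_j^2|\na\varphi|^2 .
\end{equation}
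Let $r_j=(1+2^{-j})/2$ and $m_j=\cH^n(M\cap B_{r_j}\cap\{u_j>0\})$. Take a cutoff $\varphi$ supported in $B_{r_j}$ and equal to $1$ on $B_{r_{j+1}}$, with $|D\varphi|\le C2^j$. We have $u_j\le C$ and $|\na u_j|\le C|A|$, while $u_j\ge2^{-j}/C$ on $\{u_{j+1}>0\}$. Apply \eqref{sob} to $u_j^2\varphi^2$, then use $|A|\le1+|A|^2$ and \eqref{cacc}:
\[
4^{-j}m_{j+1}^{(n-1)/n}\le C\int_M\big(u_j|A|\varphi^2+u_j^2|\na\varphi|\big)\le C4^jm_j .
\]
Thus $m_{j+1}\le C^{j+1}m_j^{n/(n-1)}$. Since $m_0\le\varepsilon$, we get $m_j\to0$ if $\varepsilon$ is small. So $F(\nu)\le0$ on $M\cap B_{1/2}$.
\end{proof}

\begin{definition}
A cone is a \emph{book} if the unit normals of almost all its tangent planes belong to a finite subset of one great circle. In the boundary case the circle must pass through $e_1$. The zero cone counts as a book.
\end{definition}

\begin{theorem}[Sheeting]\label{sheet}
Let $\bC$ be a book. There are $r>0$ and an open neighborhood $\mathcal N$ of $\bC$, among varifolds in $B_2$, with the following property. Suppose that admissible pairs $(M_i,W_i)$ in $B_2$ converge to $(V,W)$, and that $V+cW\in\mathcal N$. Then:
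\begin{enumerate}
\item[(a)] along a subsequence, $\overline{M_i}\cap B_r$ consists of a fixed number of smooth graphs, which converge smoothly up to the boundary;
\item[(b)] every point of $\spt\|V\|\cap B_r$ is $\theta$-regular, and two limit graphs that are tangent at a point of $B_r$ coincide.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the normals.} After a rotation, which fixes $e_1$ in the boundary case, the normals of $\bC$ lie in a finite symmetric set $Z\subset\Gamma$. In the interior case we arrange that $\pm e_1\notin Z$. For $0<s<\frac12$ put
\[
U_1=\{|\nu_{n+1}|>2s\},\qquad U_2=\{|\nu-e_1|<s\}\cup\{|\nu+e_1|<s\}.
\]
Let $U=U_1\cup U_2$ in the boundary case, and $U=U_1$ in the interior case. Choose $s$ so small that $Z\subset U$ and $\nu_1\ne c$ on $U_2$.

Take $O$ and $\varepsilon$ from Lemma \ref{DG}. The pairs $(X,T)$ such that $|X|\le1$ and some unit normal of $T$ lies outside $O$ form a compact set. Let $\mathcal N$ consist of the varifolds that give this set mass less than $\varepsilon$. For large $i$ the lemma applies to $M=M_i$. So each component of $M\cap B_{1/2}$ has its normal in $U_1$ (\emph{type 1}) or in $U_2$ (\emph{type 2}). Components of type 2 have no boundary.

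\smallskip
\noindent\emph{Step 2: the graphs.} Let $M'$ be a component. Let $\pi$ be the orthogonal projection along $e_{n+1}$ for type 1, and along $e_1$ for type 2. Then $\pi:M'\to\pi(\overline\HH)$ is a local diffeomorphism of manifolds with boundary, and its local inverses have slope at most $1/s$. Put
\[
D=\pi(B_{3r}\cap\overline\HH),\qquad K=\pi(S\cap\overline{B_{1/2}}).
\]
Thus $D$ is a disc or a half-disc, and $K$ is compact with $\cH^{n-2}(K)=0$.

Fix $X\in M'\cap B_r$ with $\pi(X)\notin K$; such points are dense in $M'\cap B_r$. Let $K'$ be the set of $x\in D$ for which the segment from $\pi(X)$ to $x$ meets $K$. It is relatively closed. It lies in a cone over $K$, so $\cH^{n-1}(K')=0$. If $r$ is small in terms of $s$, then every segment from $\pi(X)$ to a point of $D\setminus K'$ lifts to $M'$, starting from $X$. Indeed, the lift stays in $B_{1/4}$ and away from $S$, and $M$ is proper outside $S$. (This is a variant of the simple connectivity argument of \cite{SW07}.)

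The endpoints of the lifts form the graph of a smooth function $u$ on $D\setminus K'$, with $|Du|\le1/s$. Since $\cH^{n-1}(K')=0$, the function $u$ extends to a Lipschitz function on $D$. Cutting off near $K'$ shows that
\[
\int_D\Big\langle\frac{Du}{\sqrt{1+|Du|^2}}\pm c\,e_1,\,D\phi\Big\rangle=0\qquad\text{for all }\phi\in C^1_c(D).
\]
The constant term matters only when $D$ is a half-disc, and its sign is then that of $\nu_{n+1}$. A Lipschitz weak solution of this conormal problem is analytic in the interior and smooth up to the flat boundary. Its derivatives are locally bounded in terms of $n$, $\theta$, $r$ and the Lipschitz constant; see \cite[Chapter 10]{LU68} or \cite{Lie88}, followed by Schauder theory.

These graphs lie in $\overline M$ and have area at least $r^n/C$. Distinct ones overlap in $\cH^n$-null sets. So the area bound limits their number, and they cover $\overline M\cap B_r$. This proves (a).

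\smallskip
\noindent\emph{Step 3: the graphs do not cross.} Outside an $\cH^{n-1}$-null set, each graph is the image of an open subset of $M$. By (E) and analyticity, two distinct graphs therefore meet in an $\cH^{n-1}$-null set, apart from common boundary points. Such a set cannot disconnect the interior of $D$. Hence graphs of the same type are ordered, and so are their limits.

By the strong maximum principle and Hopf's lemma, two distinct limit graphs of the same type can meet only at boundary points, and have different tangent planes there. The ordering makes their boundaries tangent at such a point. As both normals satisfy $\nu_1=c$, the normals induced in the wall are opposite.

It remains to show that limit graphs of different types cannot meet at a point $X\in B_r$. If $X\in\HH$, they would meet transversally, and the approximating graphs would meet in an $(n-1)$-manifold. This has been excluded.

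If $X\in\p\HH$, the limit graph of type 2 lies in the wall by the maximum principle. Its approximants are $x_1=v_i(x_2,\dots,x_{n+1})$ with $0\le v_i\to0$. On the approximating graph of type 1, the function $x_1-v_i$ is nonpositive where $x_1=0$, and positive where $x_1$ equals a small fixed number. So it has a zero above every $(x_2,\dots,x_n)$ in an open set. The intersection again has positive $\cH^{n-1}$-measure, a contradiction. This proves (b).
\end{proof}

\section{Compactness and regularity}\label{seccomp}

Let $\overline V=V+cW$ be a limit. Call a point \emph{good} if some tangent cone of $\overline V$ there is a book. By Theorem \ref{sheet}, good points do not belong to $\Sing V$. Conversely, every point outside $\Sing V$ is good. Indeed, the sheets through it have tangent boundaries when there is more than one, and $W$ contributes only the normals $\pm e_1$.

\begin{lemma}\label{limit}
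The set $\spt\|V\|\setminus\Sing V$ is the image of a stable capillary minimal hypersurface $\widehat M$, properly immersed in the complement of $\Sing V$.
\end{lemma}

\begin{proof}
Pass to a diagonal subsequence along which the oriented graphs of Theorem \ref{sheet} converge near every good point. Let $\widehat M$ be the set of pairs $(X,\nu)$ on the oriented limit graphs. By part (b) of that theorem, $\widehat M$ is an embedded submanifold of $\R^{n+1}\times\Sp^n$, and $(X,\nu)\mapsto X$ immerses it as a capillary minimal hypersurface. The lifts of the $M_i$ converge to it smoothly, with a constant positive multiplicity on each component.

Let $\varphi$ have compact support in one component. Extend it to a function $\Phi(X,\nu)$ that vanishes on the other components and is compactly supported over the good points. Test \eqref{stab} on $M_i$ with $\Phi(X,\nu(X))$, let $i\to\infty$, and divide by the multiplicity.
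\end{proof}

\begin{lemma}\label{reduce}
Let the cone $\bC$ be a limit that is translation invariant along a subspace $P$ of dimension $n-d$. In the boundary case assume $P\subset\p\HH$. If $d<d_\theta$, then $\bC$ is a book.
\end{lemma}

\begin{proof}
We use induction on $d$, for both cases at once. If $d\le1$, the cross-section of $\bC$ consists of finitely many rays, and the claim is clear.

Let $d\ge2$. Tangent cones at a point $X\notin P$ are invariant along $P+\R X$, so $X$ is good by induction. Take $\widehat M$ from Lemma \ref{limit}, and discard the points over $P$ and the components lying in the wall. Each remaining component is the product of $P$ with a $d$-dimensional cone that has a smooth compact link. That cone is stable, as one sees by using product test functions with slowly varying cutoffs on $P$. By Theorem \ref{cones} it is flat.

In the interior case $\bC$ is thus supported on hyperplanes containing $P$. Two distinct ones would cross outside $P$, at good points. So there is at most one.

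In the boundary case the part of $\bC$ in $\HH$ is supported on half-hyperplanes
\[
\{x_1>0,\ \langle x,e\rangle=x_1\cot\theta\},\qquad e\in\Sp^n\cap\p\HH .
\]
Two of them with linearly independent vectors $e$ would cross in $\HH$, again at good points. So they have a common edge, and $\bC$ is a book.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The decomposition $\overline V=V+cW$, integrality and stationarity were obtained in Section \ref{prelim}. If $n<d_\theta$, Lemma \ref{reduce} with $P=\{0\}$ shows that every point is good.

Let $n\ge d_\theta$, and apply the stratification theorem to the double. For all $X$ outside a set of dimension at most $n-d_\theta$, the double has a tangent cone $\widetilde\bC$ at $X$ that is invariant along a subspace $P$ of dimension $n-d_\theta+1$. Let $\bC$ be the corresponding tangent cone of $\overline V$. If $X\in\HH$ or $P\subset\p\HH$, then $X$ is good by Lemma \ref{reduce}.

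Otherwise $\widetilde\bC$ is the tangent cone of $\bC$ at a point of $P\cap\HH$, and so is a limit in the interior case. By Lemma \ref{reduce} and Theorem \ref{sheet} its support is smooth at the origin, hence a hyperplane. So $\bC$ is a book, and $X$ is good. This proves the dimension bound.

Let $n=d_\theta$, and suppose that singular points $X_k\ne X$ converge to $X\in B_2$. Rescale about $X$ by $|X_k-X|$. Along a subsequence the rescaled varifolds converge to a cone $\bC$, and the rescaled points converge to a unit vector $Y$. By Lemma \ref{reduce}, a tangent cone of $\bC$ at $Y$ is a book. Hence some fixed rescaling of $\bC$ about $Y$ lies in the open set $\mathcal N$ that Theorem \ref{sheet} associates with this book. The same rescaling of the $k$th varifold lies in $\mathcal N$ for large $k$. So $X_k$ is $\theta$-regular, a contradiction.

Finally, Lemma \ref{limit} provides the stable capillary hypersurface. It may be taken to cover the regular set once. Indeed, $\cH^{n-2}(\Sing V)=0$, so $(B_2\cap\HH)\setminus\Sing V$ is simply connected. Every component of the regular set in $\HH$ is therefore two-sided, as are those in the wall. If $\widehat M$ contains a component with both orientations, we keep one of them.
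\end{proof}

\section{Stable minimal capillary cones}\label{seccones}

We prove Theorem \ref{cones}. Let $\Sigma\subset\Sp^d$ be a component of the link and let $m=d-1$. From now on $A$, $\na$, $\Delta$ and $\cB$ refer to $\Sigma$. If $m=1$, then $\Sigma$ is a geodesic, so we assume $m\ge2$. Separating variables in \eqref{stab} and using the sharp Hardy constant gives
\begin{equation}\label{linkstab}
\int_\Sigma|A|^2\psi^2\le\int_\Sigma\Big(|\na\psi|^2+\frac{(m-1)^2}4\psi^2\Big)+\cot\theta\int_{\p\Sigma}A(\eta,\eta)\psi^2
\end{equation}
for Lipschitz $\psi$. Let $\lambda_1,\dots,\lambda_m$ be the principal curvatures, with $\lambda_1=A(\eta,\eta)$ on $\p\Sigma$, and put $p_k=\tr A^k$.

\subsection{An integral inequality on the link}

The first lemma is known; compare \cite{LZZ25,PTV25}.

\begin{lemma}
On $\p\Sigma$ we have $\p_\eta\nu_1=\lambda_1\sin\theta$ and, for $k\ge2$,
\begin{equation}\label{bdry}
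\p_\eta p_k=k\cot\theta\,\big(p_{k+1}-\lambda_1p_k-\lambda_1^{k-1}p_2\big).
\end{equation}
\end{lemma}

\begin{proof}
On $\p\Sigma$ we have $\na x_1=-\sin\theta\,\eta$ and $\na^2x_1=cA$. The first formula follows from $\na\nu_1=-A\na x_1$. Also $\na_\tau\eta=-\cot\theta\,A\tau$ for $\tau$ tangent to $\p\Sigma$. Differentiate $A\eta=\lambda_1\eta$ along the principal directions of index $i\ge2$, and use the Codazzi equations and $\tr A=0$. This gives
\[
(\na_\eta A)_{ii}=\cot\theta\,\lambda_i(\lambda_i-\lambda_1),\qquad(\na_\eta A)_{11}=-\cot\theta\,p_2 .
\]
Now sum in $\p_\eta p_k=k\sum_i\lambda_i^{k-1}(\na_\eta A)_{ii}$.
\end{proof}

\begin{lemma}\label{key}
Let $f$ be a convex, symmetric, positively $1$-homogeneous function on $\{\sum\lambda_i=0\}$ that is smooth and positive away from $0$. Let $\beta\in(0,1)$ be such that $\mu=1-\frac{m-2}{m\beta}\ge0$, and put $w=f(A)^\beta$. Then
\begin{equation}\label{keyineq}
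\int_\Sigma\Big[\Big(m\beta-\frac{(m-1)^2}4\Big)w^2+\mu|\na w|^2+(1-\beta)|A|^2w^2\Big]\le\int_{\p\Sigma}w\,\cB w ,
\end{equation}
where both integrals are taken over $\{A\ne0\}$.
\end{lemma}

\begin{proof}
The pointwise part is the argument of \cite{JS15}. Extend $f$ to be constant in the direction $(1,\dots,1)$. Work in a principal frame at a point where $A\ne0$, and put
\[
\omega_{ij}=\frac{f_i-f_j}{\lambda_i-\lambda_j}\ge0,
\]
extended by continuity. As a function of symmetric matrices, $f$ has Hessian $\sum f_{ij}T_{ii}T_{jj}+\sum_{i\ne j}\omega_{ij}T_{ij}^2$ in the direction $T$; see \cite{Bal84}. Simons' identity $\Delta A=(m-|A|^2)A$, convexity and the symmetry of $A_{ijk}$ give
\[
\Delta f-(m-|A|^2)f\ge2\sum_k\sum_{j\ne k}\omega_{jk}A_{jjk}^2 .
\]
Since $\tr A=0$,
\[
\na_kf=\sum_{j\ne k}\omega_{jk}(\lambda_j-\lambda_k)A_{jjk},\qquad\sum_{i<j}\omega_{ij}(\lambda_i-\lambda_j)^2=mf .
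\]
By Cauchy--Schwarz, $(\na_kf)^2\le mf\sum_{j\ne k}\omega_{jk}A_{jjk}^2$. Therefore $\Delta f\ge(m-|A|^2)f+\frac2m|\na f|^2/f$, that is,
\[
\Delta w\ge\beta(m-|A|^2)w+\mu|\na w|^2/w .
\]
Insert $\psi=(w-\epsilon)^+$ in \eqref{linkstab}, integrate by parts, and let $\epsilon\downarrow0$. The gradient term converges monotonically, and $\cB w$ is bounded by the formulas for $\na_\eta A$ above. This gives \eqref{keyineq}.
\end{proof}

\subsection{Proof of Theorem \ref{cones}: the choice \texorpdfstring{$f=|A|$}{f=|A|}}

Let $f=|A|$ and $\beta\ge\frac12$. By \eqref{bdry},
\[
\cB w=\cot\theta\,w\Big(\beta\frac{p_3}{p_2}-(2\beta-1)\lambda_1\Big).
\]
We claim that the last factor is at most $b|A|$, where
\[
b=k\Big(m\beta-1+\frac{(m-1)(2\beta-1)^2}{4\beta}\Big),\qquad k=\frac1{\sqrt{m(m-1)}} .
\]
Normalize $|A|=1$, so that $\lambda_i\le(m-1)k$ for all $i$. Expanding gives the identity behind Okumura's inequality \cite{Oku74},
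\[
(m-2)k-p_3=\sum_i\big((m-1)k-\lambda_i\big)(\lambda_i+k)^2 .
\]
With $s=(-\lambda_1-k)^+$, the first summand is at least $mks^2$, and the others are nonnegative. Hence
\[
\beta p_3-(2\beta-1)\lambda_1\le\beta(m-2)k-\beta mks^2+(2\beta-1)(k+s)\le b,
\]
by maximizing in $s$. This proves the claim.

Next, $\Delta x_1=-mx_1$ and $x_1^2+|\na x_1|^2\le1$. So for Lipschitz $\psi$,
\[
\sin\theta\int_{\p\Sigma}\psi=\int_\Sigma\big(mx_1\psi-\langle\na\psi,\na x_1\rangle\big)\le\int_\Sigma\sqrt{m^2\psi^2+|\na\psi|^2}.
\]
Apply this to $\psi=|A|w^2=|A|^{1+2\beta}$. Put
\[
J^2=m^2w^2+(2+1/\beta)^2|\na w|^2,\qquad
\sigma=\min\Big\{\frac{m\beta-(m-1)^2/4}{m^2},\ \frac\mu{(2+1/\beta)^2}\Big\}.
\]
Then \eqref{keyineq} yields
\[
\int_\Sigma\big(\sigma J^2+(1-\beta)|A|^2w^2\big)\le\kappa b\int_\Sigma J\,|A|w .
\]
If $\kappa^2b^2<4\sigma(1-\beta)$, this forces $A\equiv0$. We choose $\beta$ as follows.
\[
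\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
d=m+1&\beta&\sigma&b^2&4\sigma(1-\beta)&\text{flat if}\\ \hline
3&1/2&1/16&0&1/8&\kappa<\infty\\
4&1/2&1/48&1/24&1/24&\kappa<1\\
5&5/8&5/324&1323/6400&5/216&\kappa\le1/3\\
6&7/8&3/200&10125/12544&3/400&\kappa\le1/11
\end{array}
\]
If $\p\Sigma=\emptyset$, the right side of \eqref{keyineq} is absent, and the same values of $\beta$ give $A\equiv0$. Only the case $d=4$, $\kappa\ge1$, $\p\Sigma\ne\emptyset$ remains.

\subsection{Proof of Theorem \ref{cones}: \texorpdfstring{$d=4$}{d=4} and small angles}\label{four}

Here $m=3$ and $c>\frac12$. We first show that $\lambda_1\le0$ on $\p\Sigma$, by the argument of \cite{WZ26a}.

The function $v=(c-\nu_1)^+$ vanishes on $\p\Sigma$. Since $x_1>0$ in the interior of $\Sigma$ and $-\Delta x_1=3x_1$, we have $3\int v^2\le\int|\na v|^2$. Test $\Delta\nu_1=-|A|^2\nu_1$ with $v$, and use $v\le1+c$ and \eqref{linkstab}:
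\[
\int_\Sigma|\na v|^2=\int_\Sigma|A|^2v(v-c)\le\frac1{1+c}\int_\Sigma|A|^2v^2\le\frac4{3(1+c)}\int_\Sigma|\na v|^2 .
\]
Thus $v\equiv0$. So $\nu_1\ge c$, with equality on $\p\Sigma$, and $\lambda_1\sin\theta=\p_\eta\nu_1\le0$.

Now apply Lemma \ref{key} with $\beta=\frac13$ and
\[
f=\Big(|A|^3-\frac{\sqrt6}4\tr A^3\Big)^{1/3}.
\]
Use polar coordinates $\lambda_j=\sqrt{2/3}\,\rho\cos(\phi+2\pi j/3)$ on the plane $\sum\lambda_j=0$. Then $f=\rho\,g(\phi)$ with $g^3=1-\frac14\cos3\phi$. A direct computation gives
\[
g^5(g''+g)=\tfrac78+\tfrac14\cos3\phi>0,
\]
so $f$ is convex.

At a boundary point normalize $|A|=1$. Then $p_4=\frac12$ and $p_3=3\lambda_1^3-\frac32\lambda_1$. With $t=-\sqrt6\,\lambda_1\ge0$, formula \eqref{bdry} gives
\begin{align*}
3f^3\,\frac{\cB w}w&=\cot\theta\Big[\lambda_1+p_3-\frac{\sqrt6}4\Big(\frac12+2\lambda_1p_3-\lambda_1^2\Big)\Big]\\
&=-\frac{\cot\theta}{4\sqrt6}\,(1-t)^2(1+t)(3+t)\le0 .
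\end{align*}
For $m=3$ and $\beta=\frac13$, the first two coefficients in \eqref{keyineq} vanish. That inequality therefore gives $\frac23\int_\Sigma|A|^2w^2\le0$, and $A\equiv0$. This completes the proof of Theorem \ref{cones}. \qed

\end{document}
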